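\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Voicu}{Voiculescu's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A} \def\B{\mathcal B} \def\C{\mathcal C}
\def\D{\mathcal D} \def\E{\mathcal E} \def\F{\mathcal F}
\def\H{\mathcal H} \def\K{\mathcal K} \def\M{\mathcal M}
\def\N{\mathcal N} \def\R{\mathcal R} \def\Z{\mathcal Z}

\begin{document}

\title[Voiculescu's theorem for AH algebras]{A short proof of Voiculescu's
theorem for AH algebras in semifinite von Neumann factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Shen and Shi: if two
unital representations of a separable AH algebra in a countably decomposable
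semifinite factor are approximately unitarily equivalent, then the unitaries
can be chosen so that all errors are compact relative to the factor. We extend
both representations to one AF algebra on which they have the same trace, and
then match blocks of finite trace. No absorption theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Weyl \cite{Weyl} and von Neumann \cite{vN} showed that a self-adjoint operator
on a separable Hilbert space $\H$ becomes diagonal after a small compact
perturbation, and Berg \cite{Berg} did the same for normal operators. In 1976,
Voiculescu found the non-commutative form of these results, which includes the
following statement.

\begin{Voicu}[\cite{Voi}]
Two approximately unitarily equivalent unital representations $\phi,\psi$ of a
separable ${\rm C}^*$-algebra $\A$ on $\H$ admit unitaries $v_n$ such that,
for every $a\in\A$, the operators $v_n\phi(a)v_n^*-\psi(a)$ are compact and
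tend to $0$ in norm.
\end{Voicu}

A semifinite factor $(\M,\tau)$ has its own ideal $\K(\M,\tau)$ of compact
operators, so one can ask for the same statement in $\M$. It was obtained for
commutative algebras by Hadwin and Shi \cite{HS}, for AF algebras by Wen, Fang
and Shi \cite{WFS}, and for AH (approximately homogeneous) algebras by Shen and
Shi \cite{SS}. Later, Li, Hadwin and Liu \cite{LHL} treated approximately
subhomogeneous algebras, assuming only equality of ranks.

The proofs in \cite{SS} and \cite{LHL} follow the same plan. Each
representation is split into the part supported by the compact operators in
its range and a remainder. The first parts are compared through an inductive
construction of central projections of finite trace. The remainders are handled
by the absorption theorem of Li, Shen and Shi for nuclear ${\rm C}^*$-algebras
\cite{LSS}, a substantial result in its own right (see also \cite{HMS}).

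Our purpose is to prove the theorem of Shen and Shi with none of these three
steps. We reduce it directly to AF algebras, where a back-and-forth argument
is enough.

It is known that an AH algebra $\A$ lies in an AF subalgebra of $\A^{**}$. This
is exploited for finite von Neumann algebras in \cite[Section 3]{SS} and
\cite[Section 2]{LHL}. In an infinite factor there is an obstacle: the normal
extensions of approximately equivalent representations may have different
traces. For example, the multiplication representations of $C[0,1]$ on
$L^2[0,1]$ and on $l^2(\mathbb Q\cap[0,1])$ are approximately equivalent, but
they give $\chi_{\{1/2\}}$ the ranks $0$ and $1$.

To avoid this, we fix unitaries $u_n$ with $u_n\phi(a)u_n^*\to\psi(a)$ and
consider all pairs $(x,y)\in\M\oplus\M$ such that
\[
u_nxu_n^*\to y\quad\text{and}\quad u_n^*yu_n\to x\qquad *\text{-strongly}.
\]
These pairs form a ${\rm C}^*$-algebra $\R$ containing every
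$(\phi(a),\psi(a))$. Its two coordinates have the same trace, because $\tau$ is
lower semicontinuous. It also contains all but countably many of the spectral
projections $\chi_{(t,\infty)}(h)$ of each of its positive elements $h$. Thus
the AF algebra can be built inside $\R$. This is the new step of the proof.

Section 2 collects the definitions and the textbook facts that we use. Section
3 treats AF algebras. In Section 4, we study $\R$ and prove the main theorem:

\medskip
\noindent\textsc{Theorem} \ref{main}.
\emph{Let $\phi$ and $\psi$ be unital $*$-homomorphisms from a unital separable
AH algebra $\A$ into a countably decomposable semifinite factor $(\M,\tau)$.
Then $\phi\sim_a\psi$ in $\M$ if and only if
$\phi\sim_\A\psi \mod \K(\M,\tau)$.}
\medskip

This contains the main theorem of \cite{SS} (Theorem 4.11 there). We do not
revisit the separate result of \cite{SS} on approximate summands in finite
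factors, or the more general theorem of \cite{LHL}. Remark \ref{nonfactor}
shows that $\M$ need not be a factor.

\section{Preliminary}

Throughout, $\M$ is a countably decomposable factor on a Hilbert space $\H$,
with identity $I$ and a faithful, normal, semifinite, tracial weight $\tau$.
The space $\H$ need not be separable. We write $R(x)$ for the range projection
of $x$, and $\K(\M,\tau)$ for the norm-closed ideal generated by the
projections of finite trace. The following facts are standard; see
\cite[Chapters 6 and 8]{KR}.

\begin{enumerate}
\item[(P1)] Projections in $\M$ with the same trace, finite or infinite, are
Murray--von Neumann equivalent.
\item[(P2)] For projections $p,q\in\M$ and $x\in\M$, we have
$\tau(p\vee q)\le\tau(p)+\tau(q)$ and $\tau(R(xp))\le\tau(p)$.
\item[(P3)] There are projections $d_n\uparrow I$ of finite trace. The
functionals $x\mapsto\tau(d_nxd_n)$ are bounded and normal, and
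$\tau(x)=\sup_n\tau(d_nxd_n)$ for $x\ge0$.
\end{enumerate}

\begin{definition}\label{equiv}
Let $\A$ be a unital separable ${\rm C}^*$-algebra, and let
$\phi,\psi:\A\to\M$ be unital $*$-homomorphisms.
\begin{enumerate}
\item[(a)] We write $\phi\sim_a\psi$ in $\M$ if there are unitaries $u_n\in\M$
with
\begin{equation}\label{aue}
\lim_{n\to\infty}\|u_n\phi(a)u_n^*-\psi(a)\|=0,\qquad\forall\ a\in\A.
\end{equation}
\item[(b)] We write $\phi\sim_\A\psi \mod \K(\M,\tau)$ if, for each finite set
$\F\subseteq\A$ and $\epsilon>0$, there is a unitary $v\in\M$ such that
$v\phi(a)v^*-\psi(a)$ lies in $\K(\M,\tau)$ for all $a\in\A$ and has norm less
than $\epsilon$ for all $a\in\F$.
\end{enumerate}
\end{definition}

Part (b) is \cite[Definition 2.5]{SS} for two unital maps. The partial isometry
in $\M\otimes\B(l^2)$ required there has initial and final projection
$I\otimes e_{1,1}$, so it has the form $v\otimes e_{1,1}$ with $v$ unitary.

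\begin{remark}\label{AH}
We use the same class of AH algebras as \cite{SS}. A ${\rm C}^*$-algebra is
\emph{$k$-homogeneous} if all its irreducible representations have dimension
$k$. Finite direct sums of such algebras, with $k$ allowed to vary, are called
\emph{locally homogeneous}, and inductive limits of sequences of these are
called \emph{AH}.

Local homogeneity passes to quotients. Hence a unital AH algebra $\A$ is the
closure of the union of locally homogeneous subalgebras
$\A_1\subseteq\A_2\subseteq\cdots$. For large $n$, the algebra $\A_n$ contains
an invertible element of $\A$, and therefore contains $I_\A$. So we may assume
that $I_\A\in\A_1$.
\end{remark}

We quote two classical results on ${\rm C}^*$-algebras. The first describes
homogeneous algebras. The second is the perturbation lemma behind Bratteli's
local characterization of AF algebras \cite{Bra}.

\begin{lemma}[{\cite[Theorem 3.2]{Fell}}]\label{bundle}
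A unital $k$-homogeneous ${\rm C}^*$-algebra is $*$-isomorphic to the algebra
of continuous sections of a locally trivial bundle of ${\rm C}^*$-algebras with
fibre $M_k(\mathbb C)$ over a compact Hausdorff space $X$. Its center is
$C(X)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma III.3.2]{Dav}}]\label{perturb}
Let $\D$ be a finite-dimensional ${\rm C}^*$-subalgebra of a unital
${\rm C}^*$-algebra $\C$, with a fixed system of matrix units. For each
$\epsilon>0$ there is $\delta>0$ with the following property. If all these
matrix units lie within $\delta$ of a ${\rm C}^*$-subalgebra $\E\subseteq\C$,
then $w\D w^*\subseteq\E$ for some unitary $w\in\C$ with
$\|w-I_\C\|<\epsilon$.
\end{lemma}

\section{Representations of AF algebras to semifinite factors}

We say that two $*$-homomorphisms $\alpha,\beta$ from a ${\rm C}^*$-algebra
into $\M$ \emph{have the same trace} if $\tau(\alpha(e))=\tau(\beta(e))$ for
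every projection $e$ in their domain. The value $\infty$ is allowed. We begin
with the familiar finite-dimensional case.

\begin{lemma}\label{fd}
Let $\D$ be a finite-dimensional ${\rm C}^*$-algebra, and let
$\alpha,\beta:\D\to\M$ be $*$-homomorphisms, not necessarily unital, with the
same trace. Then there is $v\in\M$ such that
\[
v^*v=\alpha(I_\D),\qquad vv^*=\beta(I_\D),\qquad
v\alpha(b)=\beta(b)v,\quad\forall\ b\in\D.
\]
\end{lemma}

\begin{proof}
Let $\{e^s_{ij}\}$ be matrix units for $\D$, where $s$ labels the simple
summands. By (P1), there are partial isometries $v_s\in\M$ from
$\alpha(e^s_{11})$ onto $\beta(e^s_{11})$. Take
$v=\sum_{s,i}\beta(e^s_{i1})\,v_s\,\alpha(e^s_{1i})$.
\end{proof}

The next theorem is a form of the AF case, which is due to Wen, Fang and Shi
\cite{WFS}. We prove it directly. Cutting along an increasing sequence of
finite reducing projections is the usual device in the Weyl--von Neumann--Berg
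theorem \cite[Section II.4]{Dav}. Here it is applied to two representations at
once.

\begin{theorem}\label{AF}
Let $\B$ be a unital ${\rm C}^*$-algebra, and let
$\B_1\subseteq\B_2\subseteq\cdots$ be finite-dimensional
${\rm C}^*$-subalgebras containing $I_\B$ whose union is dense. Suppose that
unital $*$-homomorphisms $\alpha,\beta:\B\to\M$ have the same trace. Then there
is a unitary $v\in\M$ such that $v\alpha(b)v^*-\beta(b)$ vanishes for
$b\in\B_1$ and lies in $\K(\M,\tau)$ for all $b\in\B$.
\end{theorem}

\begin{proof}
Lemma \ref{fd} gives unitaries $w_n\in\M$ with $w_n\alpha(b)w_n^*=\beta(b)$ for
$b\in\B_n$. Take $d_n$ from (P3), put $p_0=q_0=0$, and define recursively
\[
r_n=p_{n-1}\vee d_n\vee w_n^*(q_{n-1}\vee d_n)w_n,\qquad
p_n=\bigvee_b R(\alpha(b)r_n),\qquad q_n=w_np_nw_n^*,
\]
where $b$ runs over a linear basis of $\B_n$. These projections have finite
trace by (P2). The range of $p_n$ is the closed span of $\alpha(\B_n)r_n\H$.
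Hence $p_n$ commutes with $\alpha(\B_n)$, and $q_n$ commutes with
$\beta(\B_n)$. Since $p_n\ge r_n$, we have $p_n\ge p_{n-1}\vee d_n$ and
$q_n\ge q_{n-1}\vee d_n$. Thus $p_n\uparrow I$ and $q_n\uparrow I$.

For $n\ge1$, the maps
\[
b\mapsto\alpha(b)(p_{n+1}-p_n)\qquad\text{and}\qquad
b\mapsto\beta(b)(q_{n+1}-q_n)
\]
are $*$-homomorphisms on $\B_n$. They have the same trace. Indeed, for a
projection $e\in\B_n$, conjugation by $w_{n+1}$ and by $w_n$ gives
\[
\tau(\alpha(e)p_{n+1})=\tau(\beta(e)q_{n+1}),\qquad
\tau(\alpha(e)p_n)=\tau(\beta(e)q_n),
\]
and these finite numbers can be subtracted. By Lemma \ref{fd}, there is a
partial isometry $v_n\in\M$ from $p_{n+1}-p_n$ onto $q_{n+1}-q_n$ with
$v_n\alpha(b)=\beta(b)v_n$ for $b\in\B_n$. The partial isometry $v_0=w_1p_1$,
from $p_1$ onto $q_1$, satisfies the same relation for $b\in\B_1$.

The strong sum $v=\sum_{n\ge0}v_n$ is a unitary in $\M$. For $b\in\B_m$,
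\[
v\alpha(b)-\beta(b)v=\sum_{n<m}\big(v_n\alpha(b)-\beta(b)v_n\big).
\]
This is zero if $m=1$. It lies in $\K(\M,\tau)$ for every $m$, because each
$v_n$ does. Since $\K(\M,\tau)$ is norm-closed, it contains
$v\alpha(b)-\beta(b)v$ for all $b\in\B$. Now multiply by $v^*$ on the right.
\end{proof}

\section{Representations of AH algebras to semifinite factors}

Fix a sequence $\{u_n\}$ of unitaries in $\M$. Let $\M\oplus\M$ act on
$\H\oplus\H$, and define
\begin{equation}\label{R}
\R=\{(x,y)\in\M\oplus\M:\ u_nxu_n^*\to y\ \text{ and }\ u_n^*yu_n\to x\ \
*\text{-strongly}\}.
\end{equation}
The next two lemmas allow us to apply Theorem \ref{AF} inside $\R$. Part (3) of
the first is the classical convergence theorem for spectral projections
(compare \cite[Theorem VIII.24]{RS}), and we include its proof.

\begin{lemma}\label{key}
The set $\R$ has the following properties.
\begin{enumerate}
\item It is a ${\rm C}^*$-subalgebra of $\M\oplus\M$ containing $(I,I)$.
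\item If $(x,y)\in\R$ is positive, then $\tau(x)=\tau(y)$.
\item If $h\in\R$ is positive, then $\chi_{(t,\infty)}(h)\in\R$ for all but
countably many $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $*$-algebra operations are $*$-strongly continuous on bounded sets, so
$\R$ is a unital $*$-algebra. It is norm-closed because conjugations by
unitaries are isometries.

(2) With $d_m$ as in (P3), we have
$\tau(d_myd_m)=\lim_n\tau(d_mu_nxu_n^*d_m)\le\tau(x)$ for every $m$. Hence
$\tau(y)\le\tau(x)$. The reverse inequality follows by symmetry.

(3) Write $h=(x,y)$. Since $\M$ is countably decomposable, $x$ and $y$ have
only countably many eigenvalues. Let $t>0$ be none of them, and put
$\chi=\chi_{(t,\infty)}$. Choose continuous functions
$f_m,g_m:\mathbb R\to[0,1]$ with $f_m\uparrow\chi$ and
$g_m\downarrow\chi_{[t,\infty)}$ pointwise. By (1), $f_m(h)$ and $g_m(h)$ lie
in $\R$. So, for $\xi\in\H$,
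\begin{align*}
\langle f_m(y)\xi,\xi\rangle
&\le\liminf_n\,\langle u_n\chi(x)u_n^*\xi,\xi\rangle\\
&\le\limsup_n\,\langle u_n\chi(x)u_n^*\xi,\xi\rangle
\le\langle g_m(y)\xi,\xi\rangle.
\end{align*}
As $m\to\infty$, both ends tend to $\langle\chi(y)\xi,\xi\rangle$, because $t$
is not an eigenvalue of $y$. Thus $u_n\chi(x)u_n^*\to\chi(y)$ weakly. Since the
terms and the limit are projections, the convergence is $*$-strong. By
symmetry, $u_n^*\chi(y)u_n\to\chi(x)$ as well, so $\chi(h)\in\R$.
\end{proof}

\begin{lemma}\label{local}
Let $\C\subseteq\R$ be a locally homogeneous ${\rm C}^*$-algebra with an
identity $I_\C$, and let $\N$ be its weak-operator closure. For each finite set
$\F\subseteq\R\cap\N$ and $\epsilon>0$, there is a finite-dimensional
${\rm C}^*$-algebra $\E$ with $I_\C\in\E\subseteq\R\cap\N$ and
$\operatorname{dist}(x,\E)<\epsilon$ for all $x\in\F$.
\end{lemma}

\begin{proof}
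The identities of the homogeneous summands of $\C$ belong to $\R$ and are
central in $\N$. Treating the summands separately, we may assume that $\C$ is
$k$-homogeneous. We view its elements as sections over $X$, as in Lemma
\ref{bundle}. Let $\Z$ be the center of $\N$.

We first find matrix units in $\R\cap\N$. By local triviality and Urysohn's
lemma, there are an open cover $U_1,\dots,U_m$ of $X$ and elements
$a^s_{ij}\in\C$ such that $\{a^s_{ij}\}_{i,j=1}^k$ is a system of matrix units
for the fibre at each point of $U_s$. Let $f_1,\dots,f_m\in C(X)\subseteq\C$ be
a partition of unity subordinate to this cover. By Lemma \ref{key}(3), there is
$t\in(0,1/m)$ such that all the projections $p_s=\chi_{(t,\infty)}(f_s)$ lie in
$\R\cap\Z$. The projection $z=\prod_s(I_\C-p_s)$ satisfies
$z=\sum_sf_sz\le mtz$, so $z=0$. Therefore
\[
z_s=p_s\prod_{r<s}(I_\C-p_r),\qquad 1\le s\le m,
\]
are orthogonal projections in $\R\cap\Z$ with sum $I_\C$. Since
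$z_s\le R(f_s)$,
\begin{equation}\label{vanish}
c\in\C\ \text{ and }\ c|_{U_s}=0\quad\Longrightarrow\quad cf_s=0
\quad\Longrightarrow\quad cz_s=0.
\end{equation}
Applying \eqref{vanish} to the matrix unit relations, we see that the operators
$e_{ij}=\sum_sz_sa^s_{ij}$ are matrix units in $\R\cap\N$ with
$\sum_ie_{ii}=I_\C$.

Every $x\in\N$ can now be written as
\begin{equation}\label{entries}
x=\sum_{i,j}x_{ij}e_{ij},\qquad\text{where }\ x_{ij}=\sum_le_{li}xe_{jl}.
\end{equation}
If $x\in\C$, the section $\sum_la^s_{li}xa^s_{jl}$ is scalar on $U_s$, so its
commutators with $\C$ vanish there. By \eqref{vanish}, $x_{ij}$ commutes with
$\C$, that is, $x_{ij}\in\Z$. By weak-operator continuity, $x_{ij}\in\Z$ for
all $x\in\N$. In particular, $x_{ij}\in\R\cap\Z$ for $x\in\F$.

By Lemma \ref{key}(3) and the spectral theorem, the abelian
${\rm C}^*$-algebra $\R\cap\Z$ is the closed linear span of its projections.
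Hence the finitely many $x_{ij}$ with $x\in\F$ are at distance less than
$\epsilon/k^2$ from a finite-dimensional ${\rm C}^*$-algebra $\Z_0$ with
$I_\C\in\Z_0\subseteq\R\cap\Z$. By \eqref{entries}, we can take
$\E=\sum_{i,j}\Z_0e_{ij}$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{main}
Let $\phi$ and $\psi$ be unital $*$-homomorphisms from a unital separable AH
algebra $\A$ into a countably decomposable semifinite factor $(\M,\tau)$. Then
the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi\sim_a\psi$ in $\M$;
\item[(ii)] $\phi\sim_\A\psi \mod \K(\M,\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\A$ is separable, (ii) implies (i). Assume (i), choose unitaries $u_n$
satisfying \eqref{aue}, and form $\R$ as in \eqref{R}. Then
$\theta(a)=(\phi(a),\psi(a))$ defines a unital $*$-homomorphism
$\theta:\A\to\R$. With $\A_n$ as in Remark \ref{AH}, the ${\rm C}^*$-algebras
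$\R_n=\R\cap\theta(\A_n)''$ increase with $n$, and Lemma \ref{local} applies to
each of them. Choose contractions $c_n\in\theta(\A_n)$ that form a dense
sequence in the unit ball of $\theta(\A)$.

Starting from $\B_0=\mathbb C(I,I)$, we construct finite-dimensional
${\rm C}^*$-algebras $\B_n$ such that
\begin{equation}\label{tower}
\B_{n-1}\subseteq\B_n\subseteq\R_n\qquad\text{and}\qquad
\operatorname{dist}(c_i,\B_n)<3/n\quad\text{for }i\le n.
\end{equation}
Given $\B_{n-1}$, take $\delta\le1/n$ from Lemma \ref{perturb} for the
inclusion $\B_{n-1}\subseteq\R_n$ and the tolerance $1/n$. By Lemma
\ref{local}, the matrix units of $\B_{n-1}$ and the elements $c_1,\dots,c_n$
lie within $\delta$ of a finite-dimensional ${\rm C}^*$-algebra
$\E\subseteq\R_n$. So there is a unitary $w\in\R_n$ within $1/n$ of the
identity with $w\B_{n-1}w^*\subseteq\E$. The algebra $\B_n=w^*\E w$ satisfies
\eqref{tower}.

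Let $\B$ be the norm closure of $\bigcup_n\B_n$. Then
$\theta(\A)\subseteq\B\subseteq\R$. The coordinate maps
$\alpha,\beta:\B\to\M$ satisfy $\alpha\circ\theta=\phi$ and
$\beta\circ\theta=\psi$, and they have the same trace by Lemma \ref{key}(2).

Given a finite set $\F\subseteq\A$ and $\epsilon>0$, choose $m$ such that
$\operatorname{dist}(\theta(a),\B_m)<\epsilon/2$ for $a\in\F$. Apply Theorem
\ref{AF} to $\B_m\subseteq\B_{m+1}\subseteq\cdots$. We obtain a unitary
$v\in\M$ for which the linear map
\[
\Delta(b)=v\alpha(b)v^*-\beta(b),\qquad b\in\B,
\]
vanishes on $\B_m$ and takes its values in $\K(\M,\tau)$. Hence
$v\phi(a)v^*-\psi(a)=\Delta(\theta(a))$ lies in $\K(\M,\tau)$ for all
$a\in\A$. Since $\|\Delta\|\le2$, its norm is less than $\epsilon$ for
$a\in\F$. This is (ii).
\end{proof}

\begin{remark}\label{nonfactor}
Theorem \ref{main} holds for every countably decomposable von Neumann algebra
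with a faithful, normal, semifinite, tracial weight $\tau$. Factoriality was
used only in (P1), which has the following substitute: projections $p$ and $q$
are equivalent if $\tau(cp)=\tau(cq)$ for every central projection $c$.

To see this, use the comparison theorem to reduce to $p\le q$. Let $c_0$ be the
supremum of the central projections $c$ with $\tau(cp)<\infty$. Then
$c_0p=c_0q$, as $\tau$ is faithful. Every nonzero finite projection has a
nonzero central cut-down of finite trace. So, unless $c_0=I$, both $(I-c_0)p$
and $(I-c_0)q$ are properly infinite with central carrier $I-c_0$. They are
equivalent by \cite[Corollary 6.3.5]{KR}.

In Section 3, let ``the same trace'' now refer to all the weights
$\tau(c\,\cdot)$. Lemma \ref{key}(2) supplies this stronger condition, because
$(c,c)\in\R$. The rest of the proof is unchanged.
\end{remark}

\end{document}
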